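\documentclass[a4paper,11pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\jap}[1]{\langle #1\rangle}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\E}{\mathbb E}
\newcommand{\F}{\mathcal F}
\newcommand{\U}{\mathcal U}
\newcommand{\D}{\mathcal D}
\renewcommand{\Im}{\operatorname{Im}}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}{Remark}

\begin{document}

\title[The Refractive Index and The Beer--Lambert Law]
{The Refractive Index of a Random Suspension and The Beer--Lambert Law}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider Maxwell's equations in an infinite dilute gas of non-overlapping
particles with an analytic distribution of sizes. The complex refractive index
of such a medium is usually obtained by truncating the Foldy--Lax hierarchy.
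We solve the hierarchy without truncation. For particles of any shape and any
finite contrast, we show that the index exists at real frequencies and is the sum of a
convergent power series in the density. We then show that it gives the exact
attenuation of the mean field of a Gaussian source at arbitrarily large optical
depths.
\end{abstract}
\maketitle

\section{Introduction}

A disordered material often acts on waves as if it were homogeneous. Light
crossing a fog is a familiar example. The droplets need not absorb anything, and
yet the mean field behaves as $e^{i\omega nx}$ with a complex refractive index
$n$. Its intensity therefore obeys the Beer--Lambert law,
\[
I(x)=I(0)\,e^{-2\omega x\Im n}.
\]

The problem considered here is to derive $n$ from Maxwell's equations. For
particles of number density $\rho$, multiple scattering theory predicts
\begin{equation}\label{virial}
n=1+\frac{2\pi}{\omega^2}\,\mathsf f(\omega)\,\rho+n_2(\omega)\rho^2+n_3(\omega)\rho^3+\cdots,
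\end{equation}
where $\mathsf f$ is the mean forward scattering amplitude of one particle. The
linear term goes back to Rayleigh \cite{Ray}, Foldy \cite{Fo} and Lax \cite{La},
and higher terms were studied in \cite{LB,Fi}. To our knowledge, both the
existence of $n$ and the convergence of \eqref{virial} have remained open for an
infinite three-dimensional medium at fixed $\rho>0$ and fixed real $\omega\ne0$.
There are two difficulties. The integrals over the positions of the particles do
not converge absolutely, and clusters of particles can have very narrow
resonances.

Previous work follows two main lines. The first starts from the hierarchy which
couples the mean field with $j$ fixed particles to that with $j+1$ fixed
particles, and closes it by an assumption such as Lax's quasi-crystalline
approximation.\footnote{\ See \cite{GAP,KPG} for the analysis of the closed
equations and for further references.} This gives computable dispersion
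relations at fixed density, but the error of the closure is not controlled. The
second passes to a limit in which the volume fraction or the size of the
particles tends to zero.\footnote{\ See, e.g., \cite{AZ,CS} for effective media,
and \cite{EE} for the kinetic limit of the quantum Lorentz gas.} This is
rigorous, but it does not assign an index to a fixed medium.

Density expansions are better understood in two related problems. At zero
frequency, Duerinckx and Gloria \cite{DG} proved that the homogenized coefficient
is analytic under Bernoulli dilution. For Schr\"odinger operators with Poisson
disorder, Klopp \cite{Kl} obtained an asymptotic expansion of the density of
states as a distribution in the energy.

We construct $n$ for the equilibrium gas of hard particles. Their permittivity
and permeability are arbitrary positive numbers, and their shapes are arbitrary,
with an isotropic distribution. We assume that the probability density $p(a)$ of
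the size $a$ extends holomorphically to a sector, with
\begin{equation}\label{assump}
|p(a)|\le Ce^{-10\beta|a|^3},\qquad |\arg a|<2\theta,
\end{equation}
for some $\beta>0$ and $0<\theta\le\pi/8$. Examples are the modified gamma and
Weibull laws $p(a)\propto a^\alpha e^{-(a/a_0)^\gamma}$ with $\alpha\ge0$,
$\gamma\ge3$. These can be arbitrarily narrow, but particles of exactly equal
size are not covered. For every $\omega_0>0$, we prove that the exact dispersion
relation of the mean field has a unique root $n$ near $1$, and that
\eqref{virial} converges in a disc $|\rho|<\rho_0$ common to all
$0<\omega\le\omega_0$.

The construction has two steps. At complex frequencies we solve the whole
hierarchy in a Fock space, for complex wave vectors and complex size
distributions. We then use the fact that a dilation changes only the wave vector,
the frequency and the distribution of the particles. A complex dilation thus
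reaches real frequencies without deforming any particle. Complex dilations and
exponential weights are due to Aguilar--Combes \cite{AC} and Combes--Thomas
\cite{CT}. Dilations of the probability space were used for Gaussian potentials
by Duerinckx and Shirley \cite{DS}. Our weight expresses the known fact that
irreducible paths cross a long gap three times, which also underlies Bourgain's
estimate of the static self-energy \cite{Bo}.

We then show that $n$ governs the mean field. For a planar Gaussian source of
width $\sqrt{r/\omega}$, the mean field at distances $r\le x_1\le2r$ is
\[
\mathrm{const}\cdot e^{i\omega nx_1}\bigl[v_*+O(e^{-c\omega r})\bigr],
\qquad 2\omega\Im n=\rho\,\sigma(\omega)+O(\rho^2),
\]
where $v_*\neq0$ is a fixed vector and $\sigma>0$ is the mean total cross
section. Here $\rho$ is fixed and $r$ is arbitrarily large.

Section~\ref{sec:index} contains the construction of $n$, first at complex and
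then at real frequencies. Section~\ref{sec:BL} contains the proof of the
Beer--Lambert law.

\section{Construction of the Refractive Index}\label{sec:index}

We begin with the gas. A particle is a triple $g=(y,a,K)$, where $y\in\R^3$,
$a>0$, and $K$ is a compact subset of the closed unit ball with volume $|K|>0$.
It occupies the set $y+aK$, whose indicator we denote by $1_g$. Let $dK$ be an
$O(3)$-invariant Borel probability measure on the shapes, and put
$dg=dy\,da\,dK$ and $\jap g=1+a^3$. On the space $\Gamma$ of all finite sets of
particles, overlapping or not, we write
\[
\int F(S)\,dS=\sum_{j\ge0}\frac1{j!}\int F(\{g_1,\dots,g_j\})\,dg_1\cdots dg_j,
\qquad z^S=\prod_{g\in S}z(g).
\]
Let $N(S)$ be the set of particles which intersect some particle of $S$, and let
$N_0$ be the set of particles which contain the origin. We put $\chi_N(S)=1$ if
$S\cap N=\emptyset$, and $\chi_N(S)=0$ otherwise. Note that
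\begin{equation}\label{vol}
\int_{N(g)}F(a')\,dg'\le C\jap g\int_0^\infty F(a')(1+a'^3)\,da'\qquad\text{for }F\ge0.
\end{equation}

Let $\phi(T)$ be the sum of $(-1)^{\#\mathrm{edges}}$ over the connected spanning
subgraphs of the intersection graph of $T$, with $\phi(\emptyset)=0$. By
\eqref{vol}, we can fix $c>0$ so small that $\zeta(g)=ce^{-2\beta\jap g}$ satisfies
the Koteck\'y--Preiss condition
$\int_{N(g)}\zeta(g')e^{\beta\jap{g'}/4}dg'\le\beta\jap g/4$.
The cluster expansion theorem\footnote{\ See \cite{Ue}, Theorem~1 and the first
inequality in its proof. The bound passes to infinite volume by monotone
convergence.} then states that
\begin{equation}\label{KP}
\int|\phi(T)|\,(1-\chi_{N(g)}(T))\,\zeta^T\,dT\le\beta\jap g/4,
\end{equation}
and that the hard-core partition function equals $\exp\int\phi(T)z^TdT$ for every
activity $|z|\le\zeta$ which vanishes for large $|y|$.

We need the family of densities
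\[
q(g)=\rho s^4p(sa),\qquad |\rho|<\delta,\quad |\arg s|<2\theta,\quad 1/2<|s|^3<2.
\]
The physical gas has $s=1$ and $\rho\ge0$. The number $\delta$ will be taken
small, and until it is fixed the constants $C$ do not depend on it. By
\eqref{assump}, $|q|\le C\delta e^{-5\beta\jap g}$. We determine the activity $z$
from\footnote{\ This is the usual virial inversion; see \cite{JKT}.}
\begin{equation}\label{act}
z=qe^{\nu},\qquad \nu(g)=\int\phi(T)(1-\chi_{N(g)}(T))\,z^T\,dT.
\end{equation}
Use the norm $\sup_g|\nu(g)|/\jap g$. On the ball of radius $\beta$ we have
\begin{equation}\label{zbound}
|z|\le C\delta e^{-4\beta\jap g}\le\zeta .
\end{equation}
By \eqref{KP}, the right-hand side of the equation for $\nu$ maps this ball
holomorphically into the ball of radius $\beta/4$. By Cauchy's estimate, its
Lipschitz constant on the smaller ball is at most $1/3$. Hence \eqref{act} has
exactly one solution in the larger ball, and it is holomorphic in $(\rho,s)$.

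For $\rho\ge0$ and $s>0$, the finite-volume hard-core Gibbs measures with activity
$z$ converge to a point process $\eta$, which satisfies\footnote{\ In finite volume,
the left-hand side of \eqref{void} is a ratio of partition functions, which
converges by \eqref{KP}. If $g$ is a large ball, the density of $\eta\cap N(g)$ at a
non-overlapping set $S$ is $z^S\,\E\chi_{N(S\cup g)}(\eta)$. Thus the laws converge
locally in total variation, and the Georgii--Nguyen--Zessin identity
\eqref{GNZ} \cite{NZ} passes to the limit.}
\begin{align}
\E\,\chi_{N(S)}(\eta)&=\exp\Bigl[-\int\phi(T)(1-\chi_{N(S)}(T))\,z^T\,dT\Bigr],\label{void}\\
\E\sum_{g\in\eta}F(g,\eta)&=\int z(g)\,\E\bigl[\chi_{N(g)}(\eta)F(g,\eta\cup g)\bigr]\,dg.\label{GNZ}
\end{align}
In particular, its intensity is $ze^{-\nu}dg=q\,dg$. Uniqueness in \eqref{act}
shows that $\eta$ is stationary and $O(3)$-invariant. It also shows that the gas
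with parameter $s$ is the image of the physical gas under $x\mapsto x/s$, since
the rescaled $\nu$ has norm at most $\beta/2$.

We turn to the field $u=(E,H)\in\C^6$. Let $\varepsilon,\mu>0$ be the permittivity
and permeability of the particles, those of the host being $1$. Put $D=-i\nabla$,
$c_0=\min(1,\varepsilon,\mu)$, and
\[
A(\xi)(E,H)=(-\xi\times H,\ \xi\times E),\qquad B(E,H)=((\varepsilon-1)E,(\mu-1)H).
\]
For real $\xi$, the matrix $A(\xi)$ is real symmetric, with eigenvalues
$0,\pm|\xi|$. Let $\Lambda_\eta(x)=1+B$ if $x$ is covered by a particle of $\eta$,
and $\Lambda_\eta(x)=1$ otherwise. Maxwell's equations with a source $f$ read
\[
(A(D)-\omega\Lambda_\eta)u=f .
\]
We repeatedly use the elementary bound
\begin{equation}\label{diss}
\|(X-Y)^{-1}\|\le1/c\quad\text{if $X=X^*$, $Y$ is bounded, and $\Im Y\ge c>0$}.
\end{equation}
Let $0<\epsilon\le c_0\Im\omega/2$. Conjugation by $e^{-\epsilon|x-x_0|}$ changes
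$A(D)$ by an operator of norm at most $\epsilon$. Hence the equations have a unique
solution $u=R_\eta(\omega)f$ in the space of uniformly locally square integrable
functions, and
\begin{equation}\label{uloc}
\|R_\eta(\omega)f\|_*\le\frac{2\|f\|_*}{c_0\Im\omega},\qquad
\|f\|_*:=\sup_{x_0}\|e^{-\epsilon|x-x_0|}f\|_{L^2}.
\end{equation}
By stationarity, we can define the mean Green's function by
\[
\E\,R_\eta(\omega)[e^{iP\cdot x}v]=e^{iP\cdot x}G_s(P,\omega)v,\qquad P\in\R^3,\ v\in\C^6 .
\]
It is bounded in $P$ and holomorphic in $\Im\omega>0$. We write $G=G_1$. A change
of variables gives
\begin{equation}\label{scale}
G_s(sP,s\omega)=s^{-1}G(P,\omega)\qquad\text{for real }s.
\end{equation}

\subsection{Complex frequencies}

From now on we fix $\omega_0>0$, and put $\tau=\frac16\sin\theta$ and
\[
\U=\bigl\{(P,\omega)\in\C^3\times\C\ \big|\
\Im\omega-\tfrac13|\Im P|>\tau|\omega|,\ \ |\Im P|<\omega_0\bigr\}.
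\]
This set is open and convex.

\begin{prop}\label{prop}
For small $\delta$, there is a bounded matrix function $\Sigma_s(P,\omega,\rho)$,
jointly holomorphic in $(P,\omega)\in\U$ and $(\rho,s)$, with the following
properties. It vanishes for $\rho=0$. For real $P$, the inverse
\begin{equation}\label{dyson}
\bigl[A(P)-\omega-\omega\Sigma_s(P,\omega,\rho)\bigr]^{-1}
\end{equation}
exists and has norm at most $C/|\omega|$. If also $\rho\ge0$ and $s>0$, it equals
$G_s(P,\omega)$.
\end{prop}

\begin{rem}
The factor $1/3$ in $\U$ is important. The weight in \eqref{uloc} could give at
best $|\Im P|<\Im\omega$, which excludes the light cone. We use \eqref{dyson} to
define $G_s$ for complex $s$.
\end{rem}

\begin{proof}[Proof of Proposition~\ref{prop}]
\emph{Step 1: The hierarchy.} Let $\rho\ge0$, $s>0$ and $f=e^{iP\cdot x}v$ with $P$
real. For $S\in\Gamma$, put
\[
U_S=\E\bigl[R_{\eta\cup S}(\omega)f\ \big|\ \chi_{N(S)}(\eta)=1\bigr].
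\]
Under this conditioning, $\Lambda_{\eta\cup S}=\Lambda_S+B\sum_{g\in\eta}1_g$.
Averaging Maxwell's equations and using \eqref{GNZ}, we obtain
\begin{equation}\label{hier}
\begin{gathered}
(A(D)-\omega\Lambda_S)U_S=f+\omega B(JU)_S,\\
(JU)_S=\int 1_g\,q(g|S)\,U_{S\cup g}\,dg,
\end{gathered}
\end{equation}
where $q(g|S)=z(g)\chi_{N(g)}(S)\,\E\chi_{N(S\cup g)}(\eta)/\E\chi_{N(S)}(\eta)$
lies in $[0,z(g)]$. By \eqref{void},
\begin{align*}
q(g|S)&=z(g)\chi_{N(g)}(S)\exp\Bigl[-\int\phi(T)(1-\chi_{N(g)}(T))\chi_{N(T)}(S)z^TdT\Bigr]\\
&=\int h(g,T)\,\chi_{N(T\cup g)}(S)\,z^{T\cup g}\,dT .
\end{align*}
Here we have expanded the exponential, so that $h(g,T)$ is the sum, over the
partitions $\{T_i\}$ of $T$, of $\prod_i[-\phi(T_i)(1-\chi_{N(g)}(T_i))]$, and
$h(g,\emptyset)=1$. It vanishes unless the intersection graph of $T\cup g$ is
connected, and \eqref{KP} gives
\begin{equation}\label{hbound}
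\int|h(g,T)|\,\zeta^T\,dT\le e^{\beta\jap g/4}.
\end{equation}

\emph{Step 2: The Fock space.} We look for a solution in the cluster form
(cf.\ \cite{Fi,DG})
\begin{equation}\label{ansatz}
U_S(x)=e^{iP\cdot x}\sum_{S'\subset S}\psi(S'-x),
\end{equation}
where $\psi$ belongs to
\[
\F=L^2(\Gamma,w^SdS;\C^6),\qquad w(g)=\delta e^{-\beta\jap g}.
\]
We identify $\C^6$ with the functions supported at $\emptyset$, and denote by $Q$
the projection onto its orthogonal complement. Let $\mathbf D$ be the generator of
translations, $(e^{ix\cdot\mathbf D}\psi)(S)=\psi(S-x)$. The operator $A(\mathbf D)$
is self-adjoint, with core $\bigcap_j\operatorname{Dom}\mathbf D_j$.

Multiplication of $\sum_{S'\subset S}\psi(S')$ by $\chi_N(S)$ amounts to replacing
$\psi$ by
\[
(X_N\psi)(S)=(-1)^{|S\cap N|}\,\psi(S\setminus N).
\]
Replacing $S$ by $S\cup g$ in the same sum amounts to replacing $\psi$ by
$\psi+\psi(\cdot\cup g)$. Thus $J$ corresponds to
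\begin{equation}\label{Jhat}
\hat J\psi=\int_{N_0}dg\int dT\;h(g,T)\,z^{T\cup g}\,X_{N(T\cup g)}\bigl[\psi+\psi(\cdot\cup g)\bigr],
\end{equation}
and \eqref{hier} corresponds to $L\psi=v$, where
\[
L=A(P+\mathbf D)-\omega(1+W),\qquad W=B(1-X_{N_0}+\hat J).
\]
These formulas make sense for complex $\rho$ and $s$.

\emph{Step 3: The weight.} For $S\ne\emptyset$ and $j=1,2,3$, let $I_j$ be the union
of the intervals $[y_j-a,y_j+a]$ over the particles of $S$. Define $m(S)\in\R^3$ by
\[
m_j(S)=\tfrac23\bigl[\min(I_j\cup\{0\})+\max(I_j\cup\{0\})\bigr]
+\tfrac13\,\bigl|I_j\cap(-\infty,0)\bigr|,
\]
and put $m(\emptyset)=0$. The function $x\mapsto m_j(S-x)$ is Lipschitz and depends
only on $x_j$. Its derivative is $b_j(S-x)-1$, where
\[
b_j(S)=\begin{cases}
0&\text{if }0\in I_j,\\
1/3&\text{if }0\notin[\min I_j,\max I_j],\\
-1/3&\text{otherwise.}
\end{cases}
\]
Therefore, for real $P$,
\begin{equation}\label{gauge}
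e^{-iP\cdot m}A(P+\mathbf D)e^{iP\cdot m}=A(\mathbf D)+A(bP)\quad\text{on }Q\F,
\end{equation}
where $bP=(b_jP_j)_{j}$. A superscript $P$ will denote the same conjugation, as in
$W^P=e^{-iP\cdot m}We^{iP\cdot m}$. For complex $P$, it is defined by inserting the
two factors in the formulas of Step~2. By Lemma~\ref{lem:small} below, $W^P$ is a
holomorphic family of bounded operators, and
\[
\|W^P-B(1-\chi_{N_0})\|\le C\sqrt\delta .
\]

Let $(P,\omega)\in\U$. If $S$ covers the origin, then $b(S)=0$. Otherwise
$|b\Im P|\le|\Im P|/3$. In both cases,
\[
\Im\bigl[\omega+\omega B(1-\chi_{N_0}(S))-A(b(S)P)\bigr]\ge c_0\tau|\omega| .
\]
By \eqref{diss}, for small $\delta$ the operator
\[
L_Q=A(\mathbf D)+A(bP)-\omega(1+QW^PQ)
\]
has an inverse on $Q\F$ of norm at most $C/|\omega|$. For real $P$, the same argument
gives $\|L^{-1}\|\le C/|\omega|$ on $\F$. We define
\begin{equation}\label{Sigma}
\Sigma_s(P,\omega,\rho)v=\bigl(W^P\bigl[v+\omega L_Q^{-1}QW^Pv\bigr]\bigr)(\emptyset).
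\end{equation}
This is bounded and holomorphic. It vanishes for $\rho=0$, since then $\hat J=0$ and
$(W^P\psi)(\emptyset)=0$ for all $\psi$. For real $P$, \eqref{gauge} and the Schur
complement formula show that the inverse \eqref{dyson} exists and is the map
$v\mapsto(L^{-1}v)(\emptyset)$.

\emph{Step 4: Identification.} We return to the setting of Step~1, and show that
$(L^{-1}v)(\emptyset)=G_s(P,\omega)v$. By analyticity we may assume
$\Im\omega>2/c_0$, and use \eqref{uloc} with $\epsilon=1$. The Schwarz inequality
and \eqref{zbound} give
\[
|(JU)_S(x)|^2\le C\delta\int1_g(x)\,w(g)\,|U_{S\cup g}(x)|^2\,dg .
\]
Integrating over unit cubes, we see that $J$ has norm at most $C\delta$ for
$\sup_S\|U_S\|_*$. The physical $U$ is finite in this norm, and
$\|\omega R_S(\omega)\|\le2/(c_0\tau)$. Hence, for small $\delta$,
\[
U=\sum_{j\ge0}U^{(j)},\qquad U^{(0)}_S=R_Sf,\qquad U^{(j+1)}_S=\omega R_SB(JU^{(j)})_S .
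\]
Similarly, with $L_0=L+\omega B\hat J$, the value of $L$ at $\rho=0$, we have in $\F$
\[
L^{-1}v=\sum_{j\ge0}\psi^{(j)},\qquad\psi^{(0)}=L_0^{-1}v,\qquad
\psi^{(j+1)}=\omega L_0^{-1}B\hat J\psi^{(j)} .
\]
If $\psi\in\operatorname{Dom}A(\mathbf D)$, then by Fubini's theorem
$x\mapsto\psi(S'-x)$ is in $L^2(\R^3)$ for almost every $S'\ne\emptyset$, and
$A(\mathbf D)$ acts on it as $A(D)$. So \eqref{ansatz} turns $\psi^{(j)}$ into a
uniformly locally square integrable function for almost every $S$. By Step~2 and
induction on $j$, this function solves the same equation as $U^{(j)}_S$, and
therefore equals it. The configuration $S=\emptyset$ has positive measure. Summing
over $j$ there proves the assertion. The following lemma completes the proof.
\end{proof}

\begin{lem}\label{lem:small}
For small $\delta$ and $|\Im P|<\omega_0$, the operators $X_{N_0}^P$ and $\hat J^P$ are
bounded on $\F$ and holomorphic in $(P,\rho,s)$, and
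\[
\|X^P_{N_0}-\chi_{N_0}\|+\|\hat J^P\|\le C\sqrt\delta .
\]
\end{lem}

\begin{proof}
Suppose that $S$ and $S'$ differ only by particles whose balls $\{|x-y|\le a\}$ lie
within distance $d$ of the origin. Then $|m_j(S)-m_j(S')|\le5d/3$, and so
$|m(S)-m(S')|\le3d$.

Consider a nonzero term of \eqref{Jhat}, and write $N=N(T\cup g)$. Its value at $S$
involves $\psi(S')$ with $S'=S\setminus N$ or $S'=(S\setminus N)\cup g$. The balls of
the particles in $T\cup g\cup(S\cap N)$ form a connected set containing the origin.
We may thus take for $d$ the sum of their diameters, and obtain
\[
\bigl|e^{iP\cdot(m(S')-m(S))}\bigr|\le\ell^{\,T\cup g}\,\ell^{\,S\cap N},
\qquad \ell(y,a,K):=e^{6\omega_0a}.
\]
The measure $w^SdS$ factorizes over $N$ and its complement. Hence
\begin{equation}\label{factor}
\int\bigl|\ell^{\,S\cap N}F(S\setminus N)\bigr|^2w^SdS
=\exp\Bigl[\int_N\ell^2w\,dg'\Bigr]\,\|\chi_NF\|^2 .
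\end{equation}
By \eqref{vol}, the exponent is at most $2\beta\sum_{g'\in T\cup g}\jap{g'}$ for
small $\delta$. By \eqref{zbound},
$|z|\ell e^{\beta\jap\cdot}\le C\delta e^{-2\beta\jap\cdot}\le\zeta$. Also
$N\supset N_0$, because $g\in N_0$. Minkowski's inequality and \eqref{hbound} now give
\[
\|\hat J^P\psi\|\le C\int_{N_0}w(g)\Bigl(\|\psi\|+\|\chi_{N_0}\psi(\cdot\cup g)\|\Bigr)dg .
\]
We have $\int_{N_0}w\,dg\le C\delta$. Moreover,
$\int_{N_0}w(g)\|\chi_{N_0}\psi(\cdot\cup g)\|^2dg\le\|\psi\|^2$, since the left-hand
side is the contribution of the configurations with exactly one particle in $N_0$.
The Schwarz inequality yields $\|\hat J^P\|\le C\sqrt\delta$.

Next, $(X^P_{N_0}-\chi_{N_0})\psi$ vanishes at $S$ if $S\cap N_0=\emptyset$. Otherwise
it is bounded by $\ell^{\,S\cap N_0}|\psi(S\setminus N_0)|$. As in \eqref{factor}, its
squared norm is at most $(e^{C\delta}-1)\|\psi\|^2$. All these bounds hold for the
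absolute values of the integrands, uniformly in the parameters. Dominated
convergence gives weak holomorphy, and hence holomorphy in norm.
\end{proof}

\subsection{Real frequencies}

We now fix $\delta$, and consider the rotated domain
\[
\D=\{(P,\omega)\ |\ (e^{i\theta}P,e^{i\theta}\omega)\in\U\}.
\]
It is open and convex, and it contains all real $(P,\omega)$ with
$0<\omega\le\omega_0$ and $|P|\le2\omega$.

\begin{thm}\label{thm:Sigma}
The function
$\Sigma(P,\omega,\rho):=\Sigma_{e^{i\theta}}(e^{i\theta}P,e^{i\theta}\omega,\rho)$
is holomorphic on $\D\times\{|\rho|<\delta\}$, and $\|\Sigma\|\le C|\rho|$. If
$(P,\omega)\in\D$, $P$ is real, $\Im\omega>0$ and $0\le\rho<\delta$, then
\begin{equation}\label{dyson2}
G(P,\omega)=\bigl[A(P)-\omega-\omega\Sigma(P,\omega,\rho)\bigr]^{-1}.
\end{equation}
\end{thm}

\begin{proof}
The first assertion follows from Proposition~\ref{prop} and the Schwarz lemma. Fix
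$\rho\ge0$ and a real $P$ with $|P|\sin\theta<\omega_0$. If $\arg\omega$ is close to
$\pi/4$ and $|\omega|$ is large, then $(sP,s\omega)\in\U$ for $s$ in a connected
neighborhood of the arc $\{e^{it}\,|\,0\le t\le\theta\}$. There
$\Sigma_s(sP,s\omega,\rho)$ is holomorphic in $s$. By \eqref{scale} it is constant
for real $s$ near $1$, and so it is constant. Thus $\Sigma=\Sigma_1$, and
$[A(P)-\omega-\omega\Sigma]G=1$, for these $\omega$. The last identity extends by
analyticity to the convex set $\{\omega\,|\,\Im\omega>0,\ (P,\omega)\in\D\}$.
\end{proof}

Thus $1+\Sigma$ is the exact, spatially dispersive constitutive matrix of the mean
field, and it continues analytically across the real frequency axis. It is
uniquely determined by \eqref{dyson2}. For $0<\omega\le\omega_0$, the dispersion
relation of a wave $e^{i\omega\xi x_1}$ is $\det M(\xi)=0$, where
\[
M(\xi)=\xi A(e_1)-1-\Sigma(\omega\xi e_1,\omega,\rho).
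\]
This matrix is holomorphic near the closed strip
$\mathcal T=\{\xi\,|\,|\Im(e^{i\theta}\xi)|\le2\sin\theta\}$, which contains $[-2,2]$.
We write $v_\pm=(e_2,\pm e_3)/\sqrt2$, so that $A(e_1)v_\pm=\pm v_\pm$. Inner
products are antilinear in the first argument.

\begin{cor}\label{cor}
There is $\rho_0>0$ such that, for $|\rho|<\rho_0$ and $0<\omega\le\omega_0$, the
matrix $M(\xi)$ is singular at exactly two points $\xi=\pm n(\omega,\rho)$ of
$\mathcal T$. The function $n$ is analytic in $(\omega,\rho)$, and
\[
n(\omega,\rho)=1+\sum_{j\ge1}n_j(\omega)\rho^j,\qquad |n_j(\omega)|\le\rho_0^{-j}.
\]
The first coefficient is
$n_1(\omega)=\jap{v_+,\partial_\rho\Sigma(\omega e_1,\omega,0)v_+}$.
\end{cor}

\begin{proof}
The matrix $M_0(\xi)=\xi A(e_1)-1$ is normal, with eigenvalues $-1$ and $\pm\xi-1$.
Outside the discs $|\xi\mp1|<\frac12\sin\theta$ its inverse is bounded, and so
\begin{equation}\label{Minv}
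M(\xi)^{-1}=M_0(\xi)^{-1}+O(\rho)
\end{equation}
in the rest of $\mathcal T$, for small $\rho$.

Let $O\in O(3)$ act by $\hat O(E,H)=(OE,\det O\cdot OH)$. Then
$\Sigma(OP)=\hat O\Sigma(P)\hat O^{-1}$, by \eqref{dyson2} and analyticity. The
reflections of $x_2$ and $x_3$ split $M$ into four blocks, acting on the components
$E_1$, $H_1$, $(E_2,H_3)$ and $(E_3,H_2)$. The first two are $-1+O(\rho)$, and the last
two are related by a rotation. In the basis $v_\pm$, the third has determinant
\[
-(\xi-1-\Sigma_{++})(\xi+1+\Sigma_{--})-\Sigma_{+-}\Sigma_{-+}.
\]
By Rouch\'e's theorem, this has exactly one zero $n$ in the disc around $1$, and the
zero is simple. The reflection of $x_1$ treats the disc around $-1$. The implicit
function theorem gives the analyticity of $n$ and the value of $n_1$. Cauchy's
estimate and $|n-1|<1$ give the bound on $n_j$.
\end{proof}

\section{The Beer--Lambert Law}\label{sec:BL}

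In this section we relate $n$ to the mean field, and its first coefficient to the
scattering by one particle. Let $0<\omega\le\omega_0$ and $\lambda=\omega+i\gamma$ with
$\gamma>0$. Consider a single particle $Z=aK$ in the incident wave
$f=e^{i\omega x_1}v_+$, which has unit energy flux. The scattered wave and the
induced polarization are
\[
u=\lambda R_Z(\lambda)B1_Zf,\qquad\Phi=B1_Z(f+u).
\]
The mean forward amplitude and the mean total cross section are defined by limiting
absorption:
\begin{align*}
\mathsf f(\omega)&=\frac{\omega^2}{2\pi}\lim_{\gamma\downarrow0}\int\jap{f,\Phi}\,p(a)\,da\,dK,\\
\sigma(\omega)&=\lim_{\gamma\downarrow0}\int2\gamma\jap{u,\Lambda_Zu}\,p(a)\,da\,dK .
\end{align*}
We shall see that both limits exist. In the gas, we use the source
\begin{align*}
f_r(x)&=\Bigl(\frac{\omega}{2\pi r}\Bigr)^{1/2}e^{i\omega x_1-\omega x_1^2/2r}\,v_+
=\frac1{2\pi}\int_\R e^{itx_1}F_r(t)\,v_+\,dt,\\
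F_r(t)&=e^{-r(t-\omega)^2/2\omega}.
\end{align*}

\begin{thm}\label{thm:BL}
Let $\rho_0$ be small enough, let $0\le\rho<\rho_0$, and put $k=\omega n(\omega,\rho)$.
For every $r\ge1/\omega$, the mean field
$\bar u=\lim_{\gamma\downarrow0}\E R_\eta(\omega+i\gamma)f_r$ exists pointwise, and
\begin{equation}\label{BL}
\bar u(x)=iF_r(k)\,e^{ikx_1}\bigl[v_*+O(e^{-c\omega r})\bigr],\qquad r\le x_1\le2r.
\end{equation}
Here $c=\frac14\tan\theta$, and $v_*=v_++O(\rho)$ does not depend on $r$ or $x$. Moreover,
\begin{equation}\label{foldy}
n=1+\frac{2\pi}{\omega^2}\mathsf f(\omega)\rho+O(\rho^2),\qquad
2\Im k=\rho\,\sigma(\omega)+O(\rho^2).
\end{equation}
The errors are uniform in $\omega$, $\rho$ and $r$. If $B\ne0$, then $\sigma$ is
continuous and strictly positive, so that $\Im k>0$ on any compact subinterval of
$(0,\omega_0]$ for small $\rho>0$.
\end{thm}

\begin{rem}
The width $\sqrt{r/\omega}$ of the source is negligible compared with the distance.
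It serves to suppress the large wave numbers, which lie outside $\D$. We make no
claim on the pointwise decay of the mean field of a point source.
\end{rem}

\begin{proof}[Proof of Theorem~\ref{thm:BL}]
Consider
\[
I(s,\lambda)=\frac1{2\pi}\int_\R e^{itx_1/s}F_r(t/s)\,G_s(te_1,s\lambda)v_+\,dt .
\]
Since $|\arg s|<\pi/4$, the factor $F_r(t/s)$ has Gaussian decay. By
Proposition~\ref{prop}, $I$ is holomorphic where $\Im(s\lambda)>\tau|s\lambda|$. For real
$s$, it equals $\E R_\eta(\lambda)f_r$, by superposition and \eqref{scale}. If
$\arg\lambda$ is close to $\pi/4$, we can continue this identity to $s=e^{i\theta}$. We
then continue it in $\lambda$ down to the positive axis. Therefore $\bar u$ exists and
equals $I(e^{i\theta},\omega)$. With $t=e^{i\theta}\omega\xi$, this reads
\[
\bar u(x)=\frac1{2\pi}\int_{e^{-i\theta}\R}e^{i\omega\xi x_1}F_r(\omega\xi)\,M(\xi)^{-1}v_+\,d\xi .
\]

We move the contour to the upper edge of $\mathcal T$, as \eqref{Minv} allows. By the
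proof of Corollary~\ref{cor}, we cross only a simple pole at $\xi=n$. It contributes
$iF_r(k)e^{ikx_1}v_*$, where $v_*$ is the residue of $M^{-1}v_+$. Integrating
\eqref{Minv} around the disc gives $v_*=v_++O(\rho)$.

Put $\kappa=\tan\theta\le1/2$ and $\alpha=x_1/r\in[1,2]$. The upper edge is the line
$\xi=1+t+i\kappa(1-t)$, $t\in\R$, on which
\[
\log\bigl|e^{i\omega\xi x_1}F_r(\omega\xi)\bigr|
=\frac{\omega r}2\bigl[(\alpha-\kappa+\kappa t)^2-t^2-\alpha^2\bigr].
\]
The bracket is a concave quadratic function of $t$, with maximum
\[
\frac{\kappa\,[\kappa(1+\alpha^2)-2\alpha]}{1-\kappa^2}\le-\kappa .
\]
Hence the remaining integral is $O(e^{-\kappa\omega r/2})$. On the other hand,
$n=1+O(\rho)$ implies $|F_r(k)e^{ikx_1}|\ge e^{-C\rho\omega r}$. This proves \eqref{BL}
once $C\rho_0\le\kappa/4$. The other assertions are consequences of
Corollary~\ref{cor} and Lemma~\ref{lem:one} below.
\end{proof}

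\begin{lem}\label{lem:one}
The limits $\mathsf f$ and $\sigma$ exist, and they satisfy $n_1=2\pi\mathsf f/\omega^2$
and $\sigma=2\omega\Im n_1$. If $B\ne0$, then $\sigma(\omega)>0$.
\end{lem}

\begin{proof}
Take $s=1$, $P=\omega e_1$, and at first a large frequency $\lambda$ with $\arg\lambda$
close to $\pi/4$, so that $\Sigma=\Sigma_1$. By \eqref{act}, $q(g|\emptyset)=q(g)$, and
hence
\[
(W\psi)(\emptyset)=\rho B\int_{N_0}p(a)\bigl[\psi(\emptyset)+\psi(\{g\})\bigr]dg .
\]
It follows from \eqref{Sigma} that
\[
\partial_\rho\Sigma(P,\lambda,0)v_+=B\int_{N_0}p(a)\bigl[v_++\lambda\psi(\{g\})\bigr]dg,
\]
where $\psi=(QLQ)^{-1}QWv_+$ is evaluated at $\rho=0$. At $\rho=0$ we have
$(W\psi')(\{g\})=B1_g(0)[\psi'(\emptyset)+\psi'(\{g\})]$ for all $\psi'\in\F$. So the
one-particle equation decouples, and $\lambda e^{iP\cdot x}\psi(\{(-x,a,K)\})=u(x)$.
We obtain
\[
\jap{v_+,\partial_\rho\Sigma(P,\lambda,0)v_+}=\int\jap{f,\Phi}\,p(a)\,da\,dK .
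\]
By analyticity, this also holds for $\lambda=\omega+i\gamma$. The left-hand side tends to
$n_1$ as $\gamma\downarrow0$, which gives the formula for $\mathsf f$. Next, with
$f'=B1_Zf$,
\begin{gather*}
\jap{f,\Phi}=\jap{f,f'}+\lambda\jap{f',R_Z(\lambda)f'},\\
\Im\jap{f',R_Z(\lambda)f'}=\gamma|\lambda|^{-2}\jap{u,\Lambda_Zu}.
\end{gather*}
The term $\jap{f,f'}$ is real and independent of $\gamma$. Thus the average of
$\jap{f',R_Zf'}$ converges, and $\sigma=2\omega\Im n_1$.

For positivity, we fix $\omega$, let $0<\gamma<\omega$, and consider small $a$. Let
$\Pi_0(\xi)$ and $\Pi_\pm(\xi)$ be the spectral projections of $A(\xi)$, $\xi\in\R^3$.
Since $(A(D)-\lambda)u=\lambda\Phi$,
\begin{equation}\label{u}
u=-\Pi_0(D)\Phi+\sum_\pm\frac{\lambda\Pi_\pm(D)}{\pm|D|-\lambda}\,\Phi .
\end{equation}
We claim that the compression of the last sum to $L^2(Z)$ has norm $O(a)$, uniformly
in $\gamma$ and $K$. By scaling, we may replace $(Z,\lambda)$ by $(K,a\lambda)$, with
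$|a\lambda|\le1/2$. For $|\xi|>1$ the multiplier is $O(a)$. Between unit vectors of
$L^2(K)$, the region $|\xi|<1$ gives integrals
$a\lambda\int_0^1\varphi(t)(\pm t-a\lambda)^{-1}dt$, where $\varphi(0)=0$ and
$\|\varphi\|_{C^1}\le C$. These are also $O(a)$, and the claim follows.

The compression $\Pi_Z$ of $\Pi_0(D)$ commutes with $B$, and $0\le\Pi_Z\le1$. Hence
$c_0\le1+B\Pi_Z\le C$. Inserting \eqref{u} into the definition of $\Phi$, we find
\[
\Phi=\Phi_0+O(a|Z|^{1/2})\ \text{ in }L^2(Z),\qquad\Phi_0=(1+B\Pi_Z)^{-1}B1_Zv_+ .
\]
The vector $d=\int\Phi_0\,dx$ satisfies $\jap{Bv_+,d}\ge|Bv_+|^2|Z|/C$, and $Bv_+\ne0$.
Moreover, $\hat\Phi(\xi)=d+O(a|Z|)$ for $|\xi|\le2\omega$. The mean of $\Pi_+(\xi)$ over a
sphere is $1/3$. Therefore \eqref{u} and Plancherel's theorem give, for all
sufficiently small $a$,
\[
\gamma\|u\|^2\ge\frac{|Z|^2}{C}\int_\omega^{2\omega}\frac{\gamma\,dt}{(t-\omega)^2+\gamma^2}
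\ge\frac{\pi|Z|^2}{4C}.
\]
The analytic density $p$ is positive almost everywhere, and the larger particles give
nonnegative contributions to $\sigma$. Thus $\sigma(\omega)>0$.
\end{proof}

\begin{thebibliography}{99}
\bibitem{AC} J. Aguilar and J. M. Combes, A class of analytic perturbations for one-body
Schr\"odinger Hamiltonians, Comm. Math. Phys. 22 (1971), 269--279.
\bibitem{AZ} H. Ammari and H. Zhang, Effective medium theory for acoustic waves in bubbly
fluids near Minnaert resonant frequency, SIAM J. Math. Anal. 49 (2017), 3252--3276.
\bibitem{Bo} J. Bourgain, On a homogenization problem, J. Stat. Phys. 172 (2018), 314--320.
\bibitem{CS} X. Cao and M. Sini, The effective permittivity and permeability generated by a
cluster of moderately contrasting nanoparticles, arXiv:2111.02846.
\bibitem{CT} J. M. Combes and L. Thomas, Asymptotic behaviour of eigenfunctions for
multiparticle Schr\"odinger operators, Comm. Math. Phys. 34 (1973), 251--270.
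\bibitem{DG} M. Duerinckx and A. Gloria, Analyticity of homogenized coefficients under
Bernoulli perturbations and the Clausius--Mossotti formulas, Arch. Ration. Mech. Anal. 220
(2016), 297--361.
\bibitem{DS} M. Duerinckx and C. Shirley, A new spectral analysis of stationary random
Schr\"odinger operators, J. Math. Phys. 62 (2021), 072106.
\bibitem{EE} D. Eng and L. Erd\H os, The linear Boltzmann equation as the low density limit
of a random Schr\"odinger equation, Rev. Math. Phys. 17 (2005), 669--743.
\bibitem{Fi} V. M. Finkel'berg, Wave propagation in a random medium. The correlation group
method, Sov. Phys. JETP 26 (1968), 268--277.
\bibitem{Fo} L. L. Foldy, The multiple scattering of waves. I, Phys. Rev. 67 (1945), 107--119.
\bibitem{GAP} A. L. Gower, I. D. Abrahams and W. J. Parnell, A proof that multiple waves
propagate in ensemble-averaged particulate materials, arXiv:1905.06996.
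\bibitem{JKT} S. Jansen, T. Kuna and D. Tsagkarogiannis, Virial inversion and density
functionals, J. Funct. Anal. 284 (2023), 109731.
\bibitem{KPG} A. Karnezis, P. S. Piva and A. L. Gower, The average transmitted wave in random
particulate materials, arXiv:2308.06843.
\bibitem{Kl} F. Klopp, A low concentration asymptotic expansion for the density of states of a
random Schr\"odinger operator with Poisson disorder, J. Funct. Anal. 145 (1997), 267--295.
\bibitem{La} M. Lax, Multiple scattering of waves, Rev. Mod. Phys. 23 (1951), 287--310; II,
Phys. Rev. 85 (1952), 621--629.
\bibitem{LB} P. Lloyd and M. V. Berry, Wave propagation through an assembly of spheres. IV,
Proc. Phys. Soc. 91 (1967), 678--688.
\bibitem{NZ} X. X. Nguyen and H. Zessin, Integral and differential characterizations of the
Gibbs process, Math. Nachr. 88 (1979), 105--115.
\bibitem{Ray} Lord Rayleigh, On the transmission of light through an atmosphere containing small
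particles in suspension, and on the origin of the blue of the sky, Phil. Mag. 47 (1899), 375--384.
\bibitem{Ue} D. Ueltschi, Cluster expansions and correlation functions, Moscow Math. J. 4 (2004),
511--522.
\end{thebibliography}

\end{document}
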